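# A Controlled Expansion for the Crossover from Isotropic to Directed Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A directional bias drives percolation from isotropic to directed critical behavior. The two limits have different upper critical dimensions, so the crossover between the two interacting fixed points has been treated only at fixed dimension, without a small parameter. We embed the problem in a family of models with long-range bonds, in which the gap between the two dimensions can be tuned to zero. The whole crossover then has a systematic double expansion in the gap $\delta$ and in the distance $\epsilon$ from the directed upper critical dimension. At every loop order its coefficients are bounded uniformly in the bias. A Lyapunov function determines the leading-order flow globally. Besides the direct crossover, we find a regime in which the bias is irrelevant, and a new universality class in which clusters keep a finite, universal drift on all scales. For rotationally invariant bonds in three dimensions we obtain an asymptotically exact crossover, with a non-monotonic effective susceptibility exponent. For these bonds we also compute the susceptibility exponent of the new class to two loops. The nearest-neighbor model has $\delta=1/2$ and is reached only by extrapolation.

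## I. Introduction

The shape of a critical percolation cluster depends on whether the spreading rule singles out a direction. Without one, clusters are self-similar. If spreading is possible only forward along one axis, they are self-affine. An epidemic in a wind lies in between, since backward steps are allowed but less likely. A weakly biased cluster is expected to look isotropic on short scales and directed on long ones, and one would like to know the universal functions that connect these regimes.

Frey, Täuber, and Schwabl (FTS) [1] gave a renormalization group description of this crossover, building on the field theories of Refs. [2,3]. Their main obstacle was that the upper critical dimension is six for isotropic and five for directed percolation. They therefore computed effective exponents to one loop at fixed dimension, and noted that this approximation is uncontrolled. Janssen and Stenull [4] corrected and reformulated the scheme, and calculated to two loops the exponent that governs the onset of the crossover. Simulations confirmed that the bias is relevant [5]. The obstacle itself has remained: an expansion about either upper critical dimension cannot reach the opposite limit [6].

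Our aim is to remove it by making the gap between the two dimensions adjustable. We let the bond probability decay with a Lévy index $\alpha$ along the preferred axis. The model of FTS corresponds to $\alpha=2$. At $\alpha=1$ the bias is marginal and the two dimensions coincide. Near this point both interacting fixed points, and the entire trajectory between them, are perturbative. We then find that the usual picture is one of three possibilities: a bias may die out, grow without bound, or settle at a finite universal value.

Several ingredients are known. Long-range isotropic percolation was studied in Ref. [7], and long-range directed percolation in Ref. [8]. Strictly causal processes with Lévy waiting times appear in Ref. [9]. Double expansions in the dimension and a Lévy index were developed for the long-range to short-range crossover [10], and were recently applied to unbiased percolation near index two [11]. A long-range interaction that locks the dynamic exponent is familiar from charged superconductors [12]. To our knowledge, none of these ideas has been applied to the crossover caused by a bias.

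Section II defines the models, and Sec. III sets up a perturbation theory that is uniform in the bias. Section IV analyzes the flow and gives the exponents. The Appendix contains the power counting and the two-loop integrals. The derivations are those of renormalized perturbation theory; we claim neither convergence of the series nor theorems about the lattice models.

## II. Field-theoretical Model

Write the sites of $\mathbb Z^d$ as $\mathbf r=(\mathbf x,t)$, with $D=d-1$ transverse coordinates. An arrow from $\mathbf r$ to $\mathbf r'$ is present, independently of all others, with probability proportional to $J(\mathbf r'-\mathbf r)$. A cluster consists of the sites that can be reached from the origin along arrows.

The odd part of $J$ is a nearest-neighbor bias along $t$, of strength $g_0$. For $g_0=0$ the cluster has the law of undirected percolation, because its exploration tests each bond in only one direction. For the even part of $J$ we consider two families.

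- **A.** Bonds run along the $t$ axis with weight $|t|^{-1-\alpha}$, and within the planes of constant $t$ with weight $|\mathbf x|^{-D-\sigma}$.
- **B.** Bonds have the rotationally invariant weight $|\mathbf r|^{-d-\sigma}$. Here we put $\alpha=\sigma$.

An index equal to 2 stands for nearest-neighbor bonds. In the mapping of Refs. [2,3], $J$ enters through the propagator. With $p=(\mathbf k,\omega)$,

$$
G(p)=\frac1{r_0+\rho(p)+ig_0\omega},\qquad 
\rho_A=|\mathbf k|^\sigma+|\omega|^\alpha,\qquad 
\rho_B=(k^2+\omega^2)^{\sigma/2}. \tag{2.1}
$$

The interaction is $\frac{u_0}{2}(\tilde\phi\phi^2-\tilde\phi^2\phi)$, and diagrams containing a directed cycle are omitted. Each diagram is thus an acyclic directed graph of splitting and merging vertices, with a factor $-u_0^2$ per loop. At long distances the pair connectedness is proportional to the inverse of the two-point vertex function $\Gamma_{11}$.

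Give $r_0$ dimension one and define

$$
\epsilon=2-\frac D\sigma,\qquad \delta=1-\frac1\alpha. \tag{2.2}
$$

Then $g_0$ has dimension $\delta$. The unbiased coupling $u_0^2$ has dimension $\epsilon+\delta$, and the directed coupling $u_0^2/g_0$ has dimension $\epsilon$. The upper critical dimensions are

$$
d_c^{\rm D}=1+2\sigma,\qquad d_c^{\rm I}=d_c^{\rm D}+\sigma\delta. \tag{2.3}
$$

For $\sigma=\alpha=2$ both families reduce to the model of FTS, and these dimensions are 5 and 6.

We take $\epsilon$ and $\delta$ positive, small, and of the same order. Three cases are of particular interest.

1. In family A with $\sigma=2$ and $d$ near 5, the directed limit is ordinary directed percolation.
2. In family A with $\sigma$ near $1/2$ or $1$, the parameters $\epsilon$ and $\delta$ are independently small in the integer dimensions $d=2$ or $3$.
3. Family B is exactly isotropic without bias. Its expansion point is $d=3$, $\sigma=1$, and in three dimensions $\epsilon=2\delta$.

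To treat all cases together, we set $n=1$ if $\sigma=2$ and $n=0$ otherwise.

## III. Perturbation Theory and Renormalization

We impose normalization conditions at zero momentum, as in Parisi's massive scheme [13]:

$$
\chi^{-1}=\Gamma_{11}(0),\qquad b=-i\,\partial_\omega\Gamma_{11}(0),\qquad Z=\frac{\partial\chi^{-1}}{\partial r_0}. \tag{3.1}
$$

Let $U$ be the three-point vertex at zero momentum, normalized to $u_0$ at tree level. Let $K=\partial_{k^2}\Gamma_{11}(0)$ if $\sigma=2$, and $K=1$ otherwise. The non-analytic terms of $\rho$ need no renormalization, because counterterms are polynomials.

Since $\chi$ replaces $r_0$, the shift of the threshold never enters. The distance from the threshold is $r_0-r_{0c}=\int_0^{1/\chi}d(\chi'^{-1})/Z$.

There are three lengths:

$$
\xi_\perp=(K\chi)^{1/\sigma},\qquad \xi_\parallel=\chi^{1/\alpha},\qquad X=b\chi. \tag{3.2}
$$

Here $\xi_\parallel$ is the scale set by the long bonds, and $X$ is the mean displacement of the cluster sites along $t$. The dimensionless bias and coupling are

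$$
g=\frac X{\xi_\parallel}=\tan\vartheta,\qquad w=\frac{U^2\chi^3}{\xi_\perp^D\,\xi_\parallel}. \tag{3.3}
$$

In particular, $g$ is an observable.

The essential step is to measure $\mathbf k$ in units of $1/\xi_\perp$ and $\omega$ in units of $\cos\vartheta/\xi_\parallel$. Each loop then carries the factor $\lambda=w\cos\vartheta$, and the inverse propagator becomes

$$
P=1+\rho(\mathbf k,\omega\cos\vartheta)+i\omega\sin\vartheta. \tag{3.4}
$$

The crossover now takes place on the compact interval $0\le\vartheta\le\pi/2$. Its right end is the directed theory.

Let $N=1+|\mathbf k|^\sigma+|\omega|$. Since $1+x^\alpha\ge x$ for $\alpha\geq1$, the real part of $P$ is at least a constant times $1+|\mathbf k|^\sigma+|\omega|\cos\vartheta$. Its imaginary part is $\omega\sin\vartheta$. Hence

$$
c\,N\le|P|\le C\,N^\alpha , \tag{3.5}
$$

with constants independent of $\vartheta$.

As $\alpha\to1$, a single power counting therefore holds for every value of the bias. Appendix A shows that each renormalized diagram is bounded and continuous on $0\le\vartheta\le\pi/2$, uniformly as $\epsilon,\delta\to0$. We shall find $\lambda=O(\epsilon)$ along the whole crossover. The loop expansion is then a systematic expansion in $\epsilon$ and $\delta$.

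## IV. Renormalization Group and Flow Equations

### A. Scaling Behavior and Critical Exponents

We use $l=\ln\chi$ as the flow parameter. A dot denotes $d/dl$ at fixed $u_0$ and $g_0$. With $v=-\dot Z/Z$ and $y=-\dot b/b$, Eq. (3.3) gives exactly

$$
\frac{\dot g}g=\delta-y,\qquad 
\frac{\dot w}w=\epsilon+\delta+2\frac{\dot U}U-\frac D\sigma\frac{\dot K}K. \tag{4.1}
$$

At tree level $\dot\lambda/\lambda=\epsilon+\delta\cos^2\vartheta$, which interpolates between the two upper critical dimensions.

At a fixed point, the exponents are

$$
\gamma=\frac1{1-v},\qquad \nu_\perp=\frac\gamma\sigma\Big(1+\frac{\dot K}K\Big),\qquad
\nu_\parallel=\begin{cases}\gamma/\alpha,& g<\infty,\\ \gamma(1-y),& g=\infty.\end{cases} \tag{4.2}
$$

The directed fixed point is stable when $y<\delta$. To all orders this means

$$
\alpha>\gamma/\nu_\parallel , \tag{4.3}
$$

evaluated with the directed exponents. This is the analogue of Sak's criterion [10].

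### B. One-loop Results

The one-loop term of $\Gamma_{11}(p)$ is $\frac12u_0^2\int_{p'}G(p')G(p-p')$. The vertex correction is a triangle with two acyclic orientations. Put $m=1/\chi$ in place of $r_0$, differentiate, and drop the terms odd in $\omega$. This gives

$$
Z=1-\tau,\qquad U=u_0(1-2\tau),\qquad \tau=u_0^2\int_p(m+\rho)|G|^4, \tag{4.4}
$$

$$
\frac b{g_0}=1-\frac{u_0^2}2\int_p(m+\rho-\omega\partial_\omega\rho)|G|^4,\qquad 
K=1-n\frac{u_0^2}D\int_pk^2|G|^4. \tag{4.5}
$$

The $l$ derivatives of these integrals converge. To leading order they can be evaluated at $\epsilon=\delta=0$, where they are the coefficients of the logarithmic divergences.

Introduce $\mu=|\omega|/\rho\in[0,1]$, so that $|G|^4=\rho^{-4}(1+g^2\mu^2)^{-2}$ at $m=0$. The measure is proportional to $\rho^2d\rho\,W(\mu)\,d\mu$, and $\rho-\omega\partial_\omega\rho=\rho\,h(\mu)$, where

$$
W_A=2(1-\mu),\quad h_A=1-\mu;\qquad W_B=1,\quad h_B=1-\mu^2 .
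$$

For $n=1$ we have $\rho h=k^2$ and $D=4$, so the two integrals in (4.5) coincide. Absorbing a numerical constant into $w$, we obtain

$$
v=wT,\qquad y=\tfrac12wS,\qquad \dot U/U=-2v,\qquad \dot K/K=-\tfrac12ny, \tag{4.6}
$$

$$
T(g)=\int_0^1\frac{W\,d\mu}{(1+g^2\mu^2)^2},\qquad S(g)=\int_0^1\frac{hW\,d\mu}{(1+g^2\mu^2)^2}. \tag{4.7}
$$

With $\vartheta=\arctan g$, the integrals are

$$
T_A=\frac\vartheta g,\quad S_A=\frac{(1+g^2)\vartheta-g}{g^3};\qquad 
T_B=\frac12\Big(\frac\vartheta g+\frac1{1+g^2}\Big),\quad S_B=\frac{(g^2-1)\vartheta+g}{2g^3}. \tag{4.8}
$$

Two properties hold for both families. First, differentiation of (4.8) shows that

$$
(g^3S)'=2g^2T. \tag{4.9}
$$

Second, the ratio $R=S/T$ increases strictly from $R(0)=2/3$ to $R(\infty)=1$. Indeed, $R$ is the mean of $h$ under the weight $W/(1+g^2\mu^2)^2$. Its derivative is the covariance of $h$ with $-4g\mu^2/(1+g^2\mu^2)$, and both are decreasing functions of $\mu$.

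Now use $x=\ln g$ and $y$ as variables. From (4.1) and (4.6), $\dot w/w=\epsilon+\delta-8y/R+ny$. From (4.9), $d\ln S/dx=2/R-3$. The flow therefore depends on the single function $R$:

$$
\dot x=\delta-y,\qquad \frac{\dot y}y=f(x)-\kappa(x)\,(y-\delta), \tag{4.10}
$$

$$
f=\epsilon+(1+n)\delta-\frac{8\delta}R,\qquad \kappa=\frac{10}R-3-n\ge6. \tag{4.11}
$$

The function $f$ increases strictly from $\epsilon-(11-n)\delta$ to $\epsilon-(7-n)\delta$. The axis $y=0$ is repelling, because $f+\kappa\delta\ge\epsilon$. There are three cases.

**(i) $\delta\ge\epsilon/(7-n)$.** Here $f<0$. While $y\ge\delta$, the variable $x$ does not increase, so $y$ falls at least exponentially until it drops below $\delta$. It cannot return, since $\dot y<0$ on the line $y=\delta$. From then on $x$ increases. If $x$ had a finite limit, $y$ would tend to $\delta+f/\kappa<\delta$, and $\dot x$ would not tend to zero. Hence $g\to\infty$, and the flow reaches the directed fixed point D.

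**(ii) $\delta\le\epsilon/(11-n)$.** Here $f>0$. The same argument with the inequalities reversed gives $g\to0$. Every finite bias is irrelevant, and the flow reaches the unbiased fixed point I.

**(iii) The window**

$$
\frac\epsilon{11-n}<\delta<\frac\epsilon{7-n}. \tag{4.12}
$$

Here $f$ has a unique zero $x^*$. It defines a new, mixed fixed point M:

$$
y^*=\delta,\qquad R(g^*)=\frac{8\delta}{\epsilon+(1+n)\delta}. \tag{4.13}
$$

The function

$$
\mathcal L=y-\delta\ln y+\int_{x^*}^xf(x')\,dx'
\qquad\text{obeys}\qquad
\dot{\mathcal L}=-\kappa\,(y-\delta)^2\le0. \tag{4.14}
$$

Its sublevel sets in the $(x,\ln y)$ plane are compact. The only trajectory that stays on $y=\delta$ is M itself. By LaSalle's principle, M attracts every trajectory with $0<g<\infty$ and $y>0$.

The linearized flow at M has trace $-\kappa\delta<0$ and determinant $\delta f'(x^*)>0$. The fixed point therefore survives higher orders, which shift the edges of the window by $O(\epsilon^2)$.

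**Table I.** Fixed points and exponents to first order. In every row $\nu_\perp/\gamma=1/\sigma-ny^*/4$.

| | stable for | $g^*$ | $y^*$ | $\gamma-1$ | $\nu_\parallel/\gamma$ |
|---|---|---|---|---|---|
| I | $\delta<\frac{\epsilon}{11-n}$ | $0$ | $\frac{\epsilon+\delta}{12-n}$ | $\frac{3(\epsilon+\delta)}{12-n}$ | $1-\delta$ |
| M | window (4.12) | Eq. (4.13) | $\delta$ | $\frac{\epsilon+(1+n)\delta}4$ | $1-\delta$ |
| D | $\delta>\frac\epsilon{7-n}$ | $\infty$ | $\frac\epsilon{7-n}$ | $\frac{2\epsilon}{7-n}$ | $1-\frac\epsilon{7-n}$ |

For $n=0$, rows I and D reproduce the known long-range exponents [7,8]. For $n=1$, row D gives those of ordinary directed percolation [1,2].

The crossover exponent at I is new. A weak bias grows as $g\propto g_0\chi^{\Delta}$, with

$$
\Delta=\frac{(11-n)\delta-\epsilon}{12-n}. \tag{4.15}
$$

Thus fluctuations can make the bias irrelevant even though its bare dimension $\delta$ is positive.

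At M the clusters spread both forward and backward on all scales. Their drift is a universal fraction $g^*$ of $\xi_\parallel$, whatever the microscopic bias. Across the window, $g^*$ runs from $0$ to $\infty$. For $\sigma=2$ the window is $(5-d)/20<\delta<(5-d)/12$, and

$$
\eta_\perp=-\delta,\qquad z=\frac{\nu_\parallel}{\nu_\perp}=2-\delta,\qquad \frac1{\nu_\perp}=2-\frac{5-d}4. \tag{4.16}
$$

The upper edge can be tested against (4.3). Extrapolated to $d=2$, it lies at $\delta=1/4$, that is, at $\alpha=4/3$. The series estimates of Ref. [14] give $\gamma/\nu_\parallel=1.314$.

### C. Effective Exponents

At the threshold, matching at $e^{-l}=|\Gamma_{11}|$ gives $\Gamma_{11}\simeq\rho(K^{1/\sigma}\mathbf k,\omega)+ib\omega$. The amplitude corrections are of order $\epsilon$ and vary at a rate of order $\epsilon$. They therefore affect logarithmic derivatives only at second order. With the definitions of Ref. [1],

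$$
\gamma_{\rm eff}=1+\frac{2y}R,\qquad 
\eta_{\perp\,\rm eff}=2-\sigma-ny,\qquad 
2-\eta_{\parallel\,\rm eff}=1+\delta\cos^2\vartheta+y\sin^2\vartheta, \tag{4.17}
$$

up to errors $O(\epsilon^2)$ throughout the crossover. The three exponents depend differently on $g$. This gives a controlled form to the observation of FTS that they cross over at different scales.

Consider family B in three dimensions, where $\epsilon=2\delta$ and case (i) applies. With $Y=y/\delta$, the trajectory from isotropic to directed percolation solves the parameter-free equation

$$
g\frac{dY}{dg}=\frac{Y\,[\,2-(10-3R)Y\,]}{R\,(1-Y)},\qquad Y(0)=\frac14,\qquad Y(\infty)=\frac27. \tag{4.18}
$$

The susceptibility follows from $\delta\,dl=d\ln g/(1-Y)$. This description becomes exact as $\sigma\to1^+$.

From (4.8), $R=\frac23+\frac8{45}g^2+\dots$ for small $g$, and $R=1-g^{-2}+O(g^{-3})$ for large $g$. Inserting these into (4.18) gives

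$$
Y=\frac14+\frac{g^2}{90}+O(g^4),\qquad Y=\frac27-\frac3{7g^2}+O(g^{-14/5}).
$$

The last error term is the homogeneous solution of the equation linearized at D. Therefore

$$
\frac{\gamma_{\rm eff}-1}\delta=
\begin{cases}\dfrac34-\dfrac{g^2}6+O(g^4),& g\ll1,\\[2mm]
\dfrac47-\dfrac2{7g^2}+O(g^{-14/5}),& g\gg1.\end{cases} \tag{4.19}
$$

The effective exponent starts above its directed value, but approaches that value from below. The crossover is thus non-monotonic. Since $g=X/\xi_\parallel$ is measurable, Eq. (4.19) contains no fitting parameter.

At $\sigma=1$ exactly, Eq. (4.10) becomes $\dot x=-y$, $\dot y=-\kappa y^2$. Then $g\to0$ and $\kappa\to12$, so any finite bias fades as $g\propto(\ln\chi)^{-1/12}$.

### D. Two-loop Results

For family B, the first-order exponents of M continue those of I. They separate at the next order, where most diagrams cancel.

Consider the irreducible diagrams with one incoming and two outgoing legs. Suppose a given outgoing leg leaves a splitting vertex. Deleting that vertex yields a self-energy diagram with one marked line, that is, a term of $\partial\Gamma_{11}/\partial r_0$. These diagrams, including the tree term, therefore sum to $u_0Z$.

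An acyclic graph has a last vertex, whose outgoing lines are all external. In an irreducible loop diagram this must be a merging vertex. Hence only the tree term has both legs on splitting vertices. Inclusion and exclusion gives, to all orders,

$$
U=u_0(2Z-1)+U_{\rm m}, \tag{4.20}
$$

where $U_{\rm m}$ collects the diagrams in which both legs leave merging vertices.

$U_{\rm m}$ begins at two loops. There the three splitting vertices form a binary tree whose four ends are joined in pairs. The unbalanced tree gives one irreducible diagram, with two labelings of the legs. The balanced tree gives one, with symmetry factor $1/2$. Thus $U_{\rm m}/u_0=2I_1+\frac12I_2$, with

$$
I_1=u_0^4\!\int_{p,p'}\!G(p)|G(p)|^2G(p')|G(p-p')|^2,\qquad 
I_2=u_0^4\!\int_{p,p'}\!|G(p)G(p')G(p-p')|^2. \tag{4.21}
$$

Since $2Z-1=Z^2-(1-Z)^2$,

$$
\ln\frac U{u_0Z^2}=2I_1+\tfrac12I_2-\tau^2+O(u_0^6). \tag{4.22}
$$

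The right side has no subdivergence. Write its $l$ derivative as $Q(\vartheta)v^2$. For family B, Eq. (4.1) becomes

$$
\dot w/w=\epsilon+\delta-4v+2Q(\vartheta)v^2+O(v^3).
$$

At I and M the left side vanishes. With $\epsilon_{\rm I}=\epsilon+\delta=3-d/\sigma$, we obtain

$$
\frac1\gamma=1-\frac{\epsilon_{\rm I}}4-\frac{Q(\vartheta^*)}{32}\,\epsilon_{\rm I}^2+O(\epsilon_{\rm I}^3). \tag{4.23}
$$

Appendix B gives $Q$ for all $\vartheta$. In particular,

$$
Q(\vartheta)=2+\frac{\pi^2}8-\frac{\pi^2}{24}\sin^2\vartheta+O(\sin^4\vartheta). \tag{4.24}
$$

The exponents of M therefore depart from the isotropic ones on entering the window. The relation $\nu_\parallel=\nu_\perp=\gamma/\sigma$ remains exact there.

## V. Summary and Conclusion

The mismatch of upper critical dimensions does not prevent a systematic theory of the crossover to directed percolation. Once the gap is made a parameter, the bias becomes a compact coordinate, and one power counting covers both limits. This yields asymptotically exact crossover functions between two interacting fixed points, in particular in three dimensions. It also reveals a stable fixed point with finite drift, which has no counterpart in the flow of Ref. [1].

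For nearest-neighbor bonds $\delta=1/2$, so our results apply to that model only by extrapolation. They do not improve the estimate of its crossover exponent in Ref. [4]. We have also not computed the second-order shifts of the window edges.

The most direct numerical test would be to measure $X/\xi_\parallel$ on approaching the threshold. Depending on $\alpha$, this ratio should vanish, diverge, or converge to a number independent of the microscopic bias.

## Appendix

### A. Power Counting Uniform in the Bias

*Acyclicity.* Every vertex has an incoming and an outgoing line. In an acyclic subgraph, following lines backward ends at an incoming leg, and following them forward ends at an outgoing leg. Every subgraph therefore has legs of both kinds. If it has two or three legs, each incoming leg is joined to each outgoing leg by a directed path.

Contracting such a subgraph neither creates nor destroys a directed cycle, so the usual recursive subtraction applies. Reversing all arrows together with $t$ shows that the two vertices renormalize equally.

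*Degrees of divergence.* In terms of the scale $N$, a loop integration has degree $3-\epsilon$. By (3.5), a line has degree at most $-1$. An $L$-loop diagram with $E$ legs thus has degree at most $3-E-L\epsilon$, and each insertion of $r_0$ lowers this by one.

The only counterterms are a constant, $i\omega$, $k^2$ if $\sigma=2$, the vertex, and the insertion of $r_0$. All are fixed by the conditions of Sec. III.

*Subtractions.* The standard scale-by-scale convergence argument [15] needs one modification, because $\rho$ is not smooth. For $\alpha-1\le a\le1$,

$$
\Big|\,|\omega+\Omega|^\alpha-|\omega|^\alpha-\alpha\Omega\,|\omega|^{\alpha-1}\,{\rm sgn}\,\omega\,\Big|\le C\,|\Omega|^{1+a}|\omega|^{\alpha-1-a}. \tag{A1}
$$

For $|\Omega|<|\omega|/2$ this follows from Taylor's theorem. Otherwise it follows by bounding each term separately.

In the same way, for $\sigma<2$ and small $a$, the remainder of $|\mathbf k+\mathbf k'|^\sigma$ after its Taylor terms of degree at most $\sigma$ is bounded by $C|\mathbf k'|^{\sigma(1+a)}|\mathbf k|^{-\sigma a}$. The kernel $\rho_B$ obeys the same estimates. The factor $\cos\vartheta\le1$ in (3.4) can only reduce them.

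Each subtraction therefore gains a factor $(N_{\rm ext}/N_{\rm int})^a$. It costs a factor $N^{O(\delta)}$, and a factor $(N/|\omega|)^a$ or $(N/|\mathbf k|^\sigma)^a$ on an internal line. When several differences act on one line, we take the geometric mean of their bounds.

For a given diagram, choose $a$ small compared with the inverse of its number of lines. By Hölder's inequality, the product of the singular factors then has a bounded mean in every dyadic momentum sector. The sums over sectors converge geometrically once $\epsilon$ and $\delta$ are small compared with $a$.

No constant in this argument depends on $\vartheta$. Dominated convergence gives continuity up to $\vartheta=\pi/2$. Finally, $y$ involves a division by $b$, which vanishes at $\vartheta=0$. This is harmless: the numerator is odd in the bias, and $\partial_\vartheta P$ obeys the upper bound in (3.5).

### B. Two-loop Integrals

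Take family B at $d=3$, $\sigma=1$, and rescale $\omega=p_\parallel\cos\vartheta$. Put $s=\sin\vartheta$ and $\zeta=p_\parallel/|p|$. The massless propagator is the isotropic one times a phase:

$$
G=\frac{\Phi}{|p|},\qquad \Phi=\sqrt{1-s^2\zeta^2}-is\zeta,\qquad |\Phi|=1. \tag{B1}
$$

Let $\Lambda=u_0^2\cos\vartheta/2\pi^2$, and let brackets denote angular averages. Then $\tau=\Lambda\bar\Phi\,l$ and $v=\Lambda\bar\Phi$, where

$$
\bar\Phi=\langle\Phi\rangle=\tfrac12(\cos\vartheta+\vartheta/\sin\vartheta).
$$

The Fourier transform of $|G|^2=1/p^2$ is $1/4\pi|\mathbf r|$. Hence

$$
I_2=(2\pi^2\Lambda)^2\int\frac{d^3r}{(4\pi|\mathbf r|)^3}=\frac{\pi^2}4\Lambda^2\,l. \tag{B2}
$$

The other diagram is

$$
I_1=\Lambda^2\int d\ln|p|\;d\ln|p'|\;\Big\langle\Phi\Phi'\,\frac{p'^2}{|p-p'|^2}\Big\rangle.
$$

Replacing the fraction by the step function of $|p'|>|p|$ gives $\tau^2/2$. The difference is integrable in $\varsigma=\ln(|p'|/|p|)$. Let $\theta$ be the angle between $p$ and $p'$. Combining $\varsigma$ with $-\varsigma$, the integral of the difference is

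$$
\int_0^\infty\frac{\cos\theta\;d\varsigma}{\cosh\varsigma-\cos\theta}=(\pi-\theta)\cot\theta.
$$

Equation (4.22) now yields

$$
Q(\vartheta)=\frac1{\bar\Phi^2}\Big[\frac{\pi^2}8+2\big\langle\Phi\Phi'\,(\pi-\theta)\cot\theta\big\rangle\Big]. \tag{B3}
$$

The kernel $(\pi-\theta)\cot\theta$ has mean $1$, and its product with $\cos\theta$ has mean $\pi^2/8$. The average in (B3) is therefore $\bar\Phi^2-\pi^2s^2/24+O(s^4)$. With $\bar\Phi=1-s^2/6+O(s^4)$, this gives (4.24).

The diagram weights can be checked on the short-range model, where (4.20) also holds. The two contributions to $Q$, from $\frac12I_2$ and from $2I_1-\tau^2$, are:

- $1$ and $1$ for isotropic percolation at $d=6$;
- $6\ln\frac43$ and $2-6\ln\frac43$ for directed percolation at $d=5$.

Hyperscaling gives $\beta+\gamma=2+Qv^2$ to this order. The results are $2+2(6-d)^2/49$ and $2+(5-d)^2/18$. Both agree with the two-loop renormalization factors listed in Ref. [4].

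## References

[1] E. Frey, U. C. Täuber, and F. Schwabl, Phys. Rev. E **49**, 5058 (1994).

[2] J. L. Cardy and R. L. Sugar, J. Phys. A **13**, L423 (1980).

[3] J. Benzoni and J. L. Cardy, J. Phys. A **17**, 179 (1984).

[4] H. K. Janssen and O. Stenull, Phys. Rev. E **62**, 3173 (2000).

[5] Z. Zhou, J. Yang, R. M. Ziff, and Y. Deng, Phys. Rev. E **86**, 021102 (2012).

[6] H. K. Janssen and U. C. Täuber, Ann. Phys. (N.Y.) **315**, 147 (2005), Sec. 4.1.3.

[7] R. G. Priest and T. C. Lubensky, Phys. Rev. B **13**, 4159 (1976); W. K. Theumann and M. A. Gusmão, Phys. Rev. B **31**, 379 (1985).

[8] H. K. Janssen, K. Oerding, F. van Wijland, and H. J. Hilhorst, Eur. Phys. J. B **7**, 137 (1999); H. K. Janssen and O. Stenull, Phys. Rev. E **78**, 061117 (2008).

[9] A. Jiménez-Dalmaroni, Phys. Rev. E **74**, 011123 (2006).

[10] J. Sak, Phys. Rev. B **8**, 281 (1973); J. Honkonen and M. Yu. Nalimov, J. Phys. A **22**, 751 (1989).

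[11] Z. Li, K. Chen, Z. Fan, and Y. Deng, arXiv:2608.15120.

[12] M. P. A. Fisher and G. Grinstein, Phys. Rev. Lett. **60**, 208 (1988).

[13] G. Parisi, J. Stat. Phys. **23**, 49 (1980).

[14] I. Jensen, J. Phys. A **32**, 5233 (1999).

[15] S. Weinberg, Phys. Rev. **118**, 838 (1960); V. Rivasseau, *From Perturbative to Constructive Renormalization* (Princeton University Press, 1991).
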